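\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{nt}{Remark}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ord}{\mathbf{ord}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\co}{\mathcal O}
\newcommand{\cf}{\mathcal F}
\newcommand{\ce}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{On Zheglov's classification of rings of commuting operators in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zheglov's classification of commutative subrings of the completed ring of differential operators in two variables by Schur pairs and by geometric data. It uses formal eigenfunctions and Taylor's formula in place of pseudo-differential operators. Examples show that the original wording of the geometric classification needs corrections. We determine exactly which rings and which data correspond to each other.
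\end{abstract}

\section{Introduction}

The study of commuting ordinary differential operators goes back to Schur \cite{Sch} and to Burchnall and Chaundy \cite{BC}. The rings formed by such operators were classified by Krichever \cite{Kr}, \cite{Kr1}, Mumford \cite{Mum} and Mulase \cite{Mu}. A ring is encoded by a projective curve, a point on it, a torsion free sheaf and formal trivializations at the point. Between the operators and the geometry stands a {\it Schur pair}: an algebra of Laurent series together with a point of the Sato Grassmannian \cite{Sa}, \cite{SW} which it stabilizes.

Building on ideas of Parshin \cite{Pa}, Zheglov \cite{Z} carried this picture over to a completion $\hat D$ of the ring $k[[x_1,x_2]][\partial_1,\partial_2]$. His main theorem \cite[Th.~3.4]{Z} asserts that finitely generated $1$-quasi elliptic strongly admissible subrings of $\hat D$, up to equivalence, are in bijection with isomorphism classes of geometric data $(X,C,p,\cf,\pi,\phi)$ on projective surfaces. The proof is carried out in a ring of pseudo-differential operators. One extracts a root, normalizes it, and builds a conjugating operator as an infinite product, checking a growth condition at each stage. The ambiguity is then described by admissible operators. The papers \cite{KOZ}, \cite{KZ}, \cite{KuZ} rely on this proof. The closest later work is \cite{Z2}, which develops the algebraic half in any dimension along the same steps.

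Our proof has three steps. First, the joint eigenfunctions of two commuting operators are obtained by inverting one linear map, a perturbation of the Taylor expansion (proposition \ref{eigen}). Existence, uniqueness and the growth estimate come out together, and no roots, normalization or conjugation of pseudo-differential operators are needed. Second, the Schur pair is read off from an eigenfunction. Its ambiguity is a substitution in the spectral variables, which is also what an isomorphism of geometric data is, so admissible operators disappear. Third, the geometry comes from the Rees construction. Here an explicit description of the local ring at $p$ replaces the Riemann--Roch arguments of \cite{Z}. Apart from textbook commutative algebra, we quote only two standard facts about $\Proj$.

\bigskip

We must say precisely what is proved, because {\it the correspondence of \cite[Th.~3.4]{Z} is not a bijection as literally stated.} Its proof uses the following three assertions, and each of them can fail.
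\begin{enumerate}
\item[(a)] The point $p$ attached to a ring is regular \cite[Lemma 3.3(2)]{Z}. See example \ref{exa}.
\item[(b)] If the ring $B$ is finitely generated, then so is $\gr B$ \cite[Lemma 3.8]{Z}. See example \ref{exb}.
\item[(c)] The space $W$ attached to a geometric datum has the support required of a Schur pair \cite[after Def.~3.15]{Z}. See example \ref{exc}.
\end{enumerate}
Theorem \ref{pairs} classifies {\it all} $1$-quasi elliptic rings by Schur pairs, with no finiteness assumption. Theorem \ref{main} is the geometric classification, in every rank and over every field of characteristic zero. In it the point $p$ may be singular (and we say when it is regular), finite generation is required of $\gr B$, and the support condition is part of the definition of a datum. Thus it contains the original assertion for every ring and every datum for which that assertion is true. Two ambiguous definitions are discussed in remarks \ref{gauge} and \ref{compare}.

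The main definitions and the variables $u,t$ are Zheglov's. Formal eigenfunctions also appear in \cite{Z}, as a consequence of the classification. The function $\Ord$ is taken from \cite{BZ}. Proposition \ref{sato} is the Sato theorem of \cite{Z}; we prove it by the classical argument with the Baker--Akhiezer function \cite{Kr}, \cite{SW}. The map used in proposition \ref{eigen} is modelled on the formal trivialization of a flat connection, cf.\ \cite[Prop.~8.9]{Ka}. The Rees construction is used as in \cite{Mum}, \cite{Mu}, \cite{Z}.

\bigskip

Section 2 treats wave functions. Section 3 contains the classification theorems, and section 4 the examples.

\section{Wave functions in dimension 2}

\subsection{The setting}

\subsubsection{Operators}

Let $k$ be a field of characteristic zero. The ring $\hat D$ consists of the sums
$$
L=\sum_{\alpha,\beta\in\mathbb Z_{\ge0}^2}c_{\alpha\beta}\,x^\alpha\partial^\beta,\qquad c_{\alpha\beta}\in k,
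$$
in which $\beta_2$ is bounded and each $\alpha$ occurs with only finitely many $\beta$. The operators not involving $\partial_2$ form the subring $\hat D_1$. For any vector space $E$, the ring $\hat D$ acts on $E[[x]]=E[[x_1,x_2]]$, and each coefficient of $L\chi$ is a finite linear combination of coefficients of $\chi$. Taking suprema over the non-zero terms, put
$$
\Ord L=\sup(|\beta|-|\alpha|),\qquad \ord_2L=\sup\beta_2 .
$$
Both functions are subadditive on products.

\begin{defin}\label{qe}
A commutative $k$-subalgebra $B\subset\hat D$ is {\it $1$-quasi elliptic} if it contains operators
\begin{equation}\label{PQ}
P=\partial_2^m+\sum_{j<m}p_j\partial_2^j,\qquad Q=(\partial_1+\gamma)\partial_2^l+\sum_{j<l}q_j\partial_2^j
\end{equation}
with $m\ge1$, $l\ge0$, $\gamma\in k[[x]]$, $p_j,q_j\in\hat D_1$, $\Ord P=m$ and $\Ord Q=l+1$. Two such rings are {\it equivalent} if they are conjugate under
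$$
G=\{S\in\hat D_1\mid \Ord S\le0,\quad S\bmod x_2\in k[[x_1]]^*\}.
$$
\end{defin}

The conditions on $\Ord P$ and $\Ord Q$ are the condition $A_1$ of \cite{Z}. The set $G$ is a group: $x_2$ is central in $\hat D_1$, so inverses are given by a geometric series.

\subsubsection{Spectral variables}

Put $\Lambda=k[[u,t]]$, $\mm=(u,t)$ and $V=\Lambda[t^{-1}]$. For non-zero $v\in k((u))((t))$ write $\nu(v)=(i,j)$ and $\deg v=-j$ if $t^j$ is the lowest power of $t$ in $v$ and $u^i$ is the lowest power of $u$ in its coefficient. For a subspace $E$ of this field, $E_n$ denotes the set of its elements of degree $\le n$. Thus $V_n=t^{-n}\Lambda$.

Let $\xi_1=u/t$ and $\xi_2=1/t$. The substitution $u=\xi_1t$ embeds $V$ in $K=k[\xi_1]((t))$. Discarding the positive powers of $t$ in $K$ gives the {\it polynomial part} $v_+\in k[\xi]=k[\xi_1,\xi_2]$. For $n\ge 0$ the kernel of $v\mapsto v_+$ on $V_n$ is $t^{-n}\mm^{n+1}$.

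\begin{defin}
A subspace $W\subset V$ is {\it transversal} if $w\mapsto w_+$ maps $W_n$ bijectively onto $k[\xi]_n$ for each $n\ge0$. Equivalently, each map $t^nW_n\to\Lambda/\mm^{n+1}$ is bijective.
\end{defin}

This is the support condition of \cite[Def.~3.12]{Z}. Let $H$ be the group of $k$-automorphisms $h$ of $\Lambda$ with
$$
h(t)\in t(1+\mm),\qquad h(u)\in u+(u^2,t).
$$
It acts on $V$, preserving $\nu$ and all the spaces $t^{-n}\mm^j$. Its coefficientwise action on $V[[x]]$ commutes with $\hat D$.

\subsubsection{Wave functions}

Inside $K[[x]]$ consider
$$
\ce=k[\xi_1][[x_1,x_2,t]],\qquad e=\exp(x_1\xi_1+x_2\xi_2).
$$
Congruences modulo $t$ are always taken in $\ce$; note that $\Lambda\cap t\ce=\mm$. We extend $\deg$ to $K[[x]]$ by giving $\xi_1$ degree $1$, giving $x_1,x_2,t$ degree $-1$, and taking the supremum over monomials.

For $L\in\hat D$ we have $L(se)=(L^\xi s)e$, where $L^\xi$ results from replacing $\partial_i$ by $\partial_i+\xi_i$. Let $L=\ell(x,\partial_1)\partial_2^j+(\text{lower powers of }\partial_2)$ and $s\in\ce$. Since $t(\partial_2+\xi_2)=1+t\partial_2$, we get
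\begin{equation}\label{lead}
t^jL^\xi s\in\ce,\qquad t^jL^\xi s\equiv\ell(x,\partial_1+\xi_1)s\pmod t,\qquad \deg L^\xi s\le\Ord L+\deg s .
\end{equation}

\begin{defin}
A {\it wave function} is a series $\psi=se$ with $s\in\ce$, $\deg s\le0$ and $s\bmod(x_2,t)\in k[[x_1]]^*$. It is {\it normalized} if $s\equiv1\pmod t$.
\end{defin}

A wave function lies in $V[[x]]$, and its value $\psi(0)$ at $x=0$ lies in $\Lambda^*$. We denote by $W(\psi)\subset V$ the span of its coefficients.

\begin{lemma}\label{moves}
\begin{enumerate}
\item The group $G$ acts on wave functions without changing $W(\psi)$. Every orbit contains a normalized wave function.
\item If $\psi$ is a wave function, $h\in H$ and $\eps\in\Lambda^*$, then $\eps h(\psi)$ is a wave function.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $S\in G$. By (\ref{lead}), $S^\xi$ preserves $\ce$ and does not raise the degree. Modulo $x_2$ it is multiplication by a unit of $k[[x_1]]$. So $S\psi$ is a wave function. We have $W(S\psi)\subset W(\psi)$, with equality because $S$ is invertible. If $s\equiv s_0(x,\xi_1)\pmod t$, then $S=s_0(x,\partial_1)$ lies in $G$ and $S^\xi1=s_0$. Hence $S^{-1}\psi$ is normalized.

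2. By item 1 we may assume $\psi=se$ normalized. Then $h(s)$ has degree $\le0$ and is $\equiv1\pmod t$. The differences $\eta_i=h(\xi_i)-\xi_i$ satisfy
$$
\eta_1\in k+t^{-1}\mm^2,\qquad \eta_2\in k+k\xi_1+t^{-1}\mm^2 .
$$
So $\eps h(\psi)e^{-1}=\eps h(s)\exp(x_1\eta_1+x_2\eta_2)$ lies in $\ce$ and has degree $\le0$. Modulo $t$ it equals
\begin{equation}\label{exp}
c_0\exp(c_1x_1+c_2x_2+c_3x_2\xi_1),\qquad c_i\in k,\quad c_0\ne0,
\end{equation}
which is a unit of $k[[x_1]]$ when $x_2=0$.
\end{proof}

\subsection{From subspaces to operators}

\begin{prop}\label{sato}
\begin{enumerate}
\item The map $\psi\mapsto W(\psi)$ is a bijection from normalized wave functions to transversal subspaces. We write $\psi_W$ for the preimage of $W$.
\item If $L\in\hat D$ and $L\psi_W=0$, then $L=0$.
\item If $a\in V$ and $aW\subset W$, then $L_a\psi_W=a\psi_W$ for a unique $L_a\in\hat D$. We have $\Ord L_a=\deg a$. If $\ell(\xi_1)\xi_2^j$ is the highest term of $a$ with respect to $\xi_2$, then $\ell(\partial_1)\partial_2^j$ is the highest term of $L_a$ with respect to $\partial_2$.
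\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ be transversal. Then
\begin{equation}\label{zero}
W[[x]]\cap t\ce e=0,
\end{equation}
because a coefficient of lowest order in $x$ of such a series lies in $W$ and has zero polynomial part.

1. Let $\psi$ be normalized. By (\ref{lead}), $(\partial^\alpha\psi)(0)$ equals $\xi^\alpha$ plus terms of degree $\le|\alpha|$ with smaller exponent of $\xi_2$. The polynomial parts of these elements, for $|\alpha|\le n$, therefore form a basis of $k[\xi]_n$. So $W(\psi)$ is transversal.

Conversely, given $W$, we construct $\psi=\sum x^\alpha w_\alpha$ with $w_\alpha\in W_{|\alpha|}$ by induction. The coefficient of $x^\alpha$ in $\psi e^{-1}$ is $w_\alpha+v_\alpha$, where $v_\alpha\in V_{|\alpha|}$ depends only on the $w_\beta$ with $|\beta|<|\alpha|$. Choose $(w_0)_+=1$, and $(w_\alpha)_+=-(v_\alpha)_+$ for $\alpha\neq0$. Then $\psi$ is a normalized wave function. The inclusion $W(\psi)\subset W$ of transversal spaces is an equality. Uniqueness follows from (\ref{zero}).

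2. Write $\psi_W=se$. If $L$ has highest term $\ell(x,\partial_1)\partial_2^j\neq0$, then $t^jL^\xi s\equiv\ell(x,\xi_1)\not\equiv0\pmod t$ by (\ref{lead}).

3. Suppose that $\sigma\in t^{-j}\ce$, $j\ge0$, and $t^j\sigma\equiv\ell(x,\xi_1)\pmod t$. For $M=\ell(x,\partial_1)\partial_2^j$ we have $\Ord M\le\deg\sigma$. By (\ref{lead}), $\sigma-M^\xi s$ lies in $t^{1-j}\ce$ and has degree $\le\deg\sigma$. Starting from $\sigma=as$, finitely many such subtractions give $L_a$ with $\Ord L_a\le\deg a$ and $a\psi_W-L_a\psi_W\in t\ce e$. This difference also lies in $W[[x]]$, so it vanishes by (\ref{zero}). The inequality $\deg a\le\Ord L_a$ and the claim about highest terms follow from $as=L_a^\xi s$ and (\ref{lead}).
\end{proof}

\subsection{From operators to wave functions}

\begin{prop}\label{eigen}
Let $P,Q$ be commuting operators as in definition \ref{qe}. There is a wave function $\psi$ with $\psi(0)=1$ and
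\begin{equation}\label{system}
P\psi=\xi_2^m\psi,\qquad Q\psi=\xi_1\xi_2^l\psi .
\end{equation}
Every solution of (\ref{system}) in $\ce[t^{-1}]e$ belongs to $K\psi$.
\end{prop}

\begin{proof}
Put $\theta=1+t\partial_2$. For $\psi=se$ the system reads $\nabla_1s=\nabla_2s=0$, where
\begin{align*}
\nabla_1&=t^lQ^\xi-\xi_1=(\partial_1+\xi_1+\gamma)\theta^l-\xi_1+\sum_{j<l}t^{l-j}q_j^\xi\theta^j,\\
\nabla_2&=\frac{t^mP^\xi-1}{mt}=\frac{\theta^m-1}{mt}+\frac1m\sum_{j<m}t^{m-1-j}p_j^\xi\theta^j .
\end{align*}
These are commuting $k[\xi_1][[t]]$-linear operators on $\ce$. By (\ref{lead}) they raise the degree by at most $1$. Define
$$
\tau:\ce\to\ce,\qquad \tau(s)=\sum_\alpha\frac{x^\alpha}{\alpha!}\,(\nabla_1^{\alpha_1}\nabla_2^{\alpha_2}s)\big|_{x=0}.
$$
The map $\tau$ is $k[\xi_1][[t]]$-linear, does not raise the degree, and preserves the value at $x=0$. As the $\nabla_i$ commute, $\tau\nabla_i=\partial_i\tau$.

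We claim that $\tau$ is bijective. Give $\xi_1,x_1,x_2,t$ the weights $0,1,2,3$. The ring $\ce$ is complete for the descending filtration by weight. Say that an operator has weight $\ge c$ if it shifts this filtration by at least $c$. Then $\partial_i$ has weight $\ge-i$ and $\theta-1$ has weight $\ge1$. Since $\Ord p_j\le m-j$ and $\Ord q_j\le l+1-j$, the operators $p_j^\xi$ and $q_j^\xi$ have weights $\ge j-m$ and $\ge j-l-1$. So the $j$-th summand in $\nabla_1$ has weight $\ge2(l-j)-1\ge1$, and the $j$-th summand in $\nabla_2$ has weight $\ge2(m-j)-3\ge-1$. Also $t^{i-1}\partial_2^i$ has weight $\ge i-3$. Consequently
$$
\nabla_1-\partial_1\ \text{ has weight }\ge0,\qquad \nabla_2-\partial_2\ \text{ has weight }\ge-1 .
$$
In other words, $\nabla_i$ is $\partial_i$ plus terms of higher weight. With $\partial_i$ in place of $\nabla_i$, the map $\tau$ would be the identity by Taylor's formula. Hence $1-\tau$ has weight $\ge1$, and $\sum_{n\ge0}(1-\tau)^n$ is inverse to $\tau$. This inverse does not raise the degree either.

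The common kernel of $\partial_1,\partial_2$ in $\ce$ is $k[\xi_1][[t]]$. So that of $\nabla_1,\nabla_2$ is $k[\xi_1][[t]]\,s$, where $s=\tau^{-1}(1)$, and in $\ce[t^{-1}]$ it is $Ks$. We have $s(0)=1$ and $\deg s\le0$. Finally, $\nabla_1\equiv\partial_1+\gamma\pmod t$, so
$$
s\equiv\exp\Bigl(-\int_0^{x_1}\gamma(y,0)\,dy\Bigr)\mod(x_2,t).
$$
Thus $se$ is a wave function.
\end{proof}

\section{The classification of commutative subrings}

\subsection{Rings and Schur pairs}

\begin{defin}\label{schur}
A {\it Schur pair} $(A,W)$ consists of a transversal subspace $W\subset V$ and a $k$-subalgebra $A\subset V$ such that $AW\subset W$ and $A$ contains elements with $\nu=(0,-m)$ and $\nu=(1,-l-1)$ for some $m\ge1$, $l\ge0$. The pairs {\it equivalent} to it are the pairs $(h(A),\eps h(W))$ with $h\in H$, $\eps\in\Lambda^*$.
\end{defin}

For a Schur pair put $B(A,W)=\{L_a\mid a\in A\}$. Since $L_aL_b\psi_W=ab\psi_W$, proposition \ref{sato} shows that $a\mapsto L_a$ is an isomorphism of algebras $A\to B(A,W)$. It also shows that the two elements in definition \ref{schur}, multiplied by suitable constants, give operators (\ref{PQ}). So $B(A,W)$ is $1$-quasi elliptic.

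\begin{theo}\label{pairs}
The map $(A,W)\mapsto B(A,W)$ induces a bijection between equivalence classes of Schur pairs and equivalence classes of $1$-quasi elliptic rings.
\end{theo}

\begin{proof}
By lemma \ref{moves}(1) and proposition \ref{sato}, a ring $B$ is equivalent to $B(A,W)$ if and only if
\begin{equation}\label{belongs}
B\psi=A\psi\quad\text{and}\quad W(\psi)=W\quad\text{for some wave function }\psi .
\end{equation}
Replacing $\psi$ by $\eps h(\psi)$, as lemma \ref{moves}(2) allows, keeps $B$ and replaces the pair by $(h(A),\eps h(W))$. So the map is well defined on classes.

{\it Surjectivity.} Given $B$, fix $P,Q\in B$ as in (\ref{PQ}), take $\psi$ from proposition \ref{eigen}, and put $W=W(\psi)$. This space is transversal by lemma \ref{moves}(1) and proposition \ref{sato}(1). For $L\in B$ the series $L\psi$ lies in $\ce[t^{-1}]e$ and solves (\ref{system}). Hence $L\psi=a\psi$ with $a\in K$. As $L\psi\in W[[x]]$, we get $aW\subset W$; in particular $a=a\psi(0)\in V$. These eigenvalues form an algebra $A$ containing $\xi_2^m$ and $\xi_1\xi_2^l$. So $(A,W)$ is a Schur pair, and (\ref{belongs}) holds.

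{\it Injectivity.} Suppose that (\ref{belongs}) holds for the same $B$ with a pair $(A',W')$ and a wave function $\psi'=s'e$. Let $P\psi'=a\psi'$ and $Q\psi'=b\psi'$. Apply (\ref{lead}) to these equations and set $x=0$. Since $s'(0)\in\Lambda^*$ and $(\partial_1s')(0)$ is constant modulo $t$, we obtain
$$
\deg a\le m,\quad t^ma\equiv1,\qquad \deg b\le l+1,\quad t^lb\equiv\xi_1+c\pmod t
$$
with $c\in k$. That is, $t^ma\in1+\mm$ and $t^{l+1}b\in u+ct+\mm^2$. Therefore
$$
h(t)=t\,(t^ma)^{-1/m},\qquad h(u)=b\,h(t)^{l+1}
$$
defines $h\in H$ with $h(\xi_2^m)=a$ and $h(\xi_1\xi_2^l)=b$. The wave function $h^{-1}(\psi')$ solves (\ref{system}), so it equals its value at $x=0$ times $\psi$. Thus $\psi'=\eps h(\psi)$ with $\eps=\psi'(0)\in\Lambda^*$, and $(A',W')=(h(A),\eps h(W))$.
\end{proof}

\begin{nt}\label{gauge}
In \cite[Def.~3.4]{Z} equivalence is defined by reference to the normalizing operators of \cite[Lemma 2.10]{Z}. The operators constructed there have the form $f\sigma$, with $f\in k[[x]]^*$, $\sigma\in1+x_2k[\partial_1][[x_2]]$ and $\Ord\sigma\le0$. They lie in $G$, and they generate the same equivalence relation as $G$. Indeed, the operator $s_0(x,\partial_1)$ relating $B$ to $B(A,W)$ in the proof of surjectivity has this form, because $(\partial_1+\gamma)s_0=0$. By (\ref{exp}), so does the operator relating the rings of two equivalent pairs. One cannot allow all invertible operators in $k[[x]]^*+\hat D_1\partial_1$, see example \ref{exd}.
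\end{nt}

\subsection{Schur pairs and geometric data}

For a Schur pair let $T=\{b\in A\mid\nu(b)=(0,*)\}$. This is the set of elements of $A$ which are invertible in $V$. The pair is {\it strongly admissible of rank $r$} if
$$
\gcd\{\deg a\mid 0\ne a\in A\}=\gcd\{\deg b\mid b\in T\}=r .
$$
By proposition \ref{sato}(3), the isomorphism $a\mapsto L_a$ carries $\deg$ to $\Ord$, and $T$ to the set of non-zero operators with $\ord_2L=\Ord L$. Conjugation by $G$ preserves both orders. So strong admissibility, the rank, and the graded ring $\gr B\simeq\gr A=\bigoplus A_n/A_{n-1}$ are invariants of the class of $B$, as in \cite[Def.~3.8]{Z}.

\begin{defin}\label{data}
A {\it geometric datum of rank $r\ge1$} is a tuple $(X,C,p,\cf,\pi,\phi)$ with the following properties.
\begin{enumerate}
\item $X$ is an integral projective surface over $k$, $C\subset X$ is an integral curve, and $p\in C$ is a $k$-point at which the ideal of $C$ has a generator $f$. The local ring at the generic point of $C$ is then a discrete valuation ring; let $\nu_C$ be its valuation.
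\item For some $d\ge1$, the ideal sheaf of functions with $\nu_C\ge d$ defines a very ample Cartier divisor $C'=dC$.
\item $\pi:\widehat\co_p\to\Lambda$ is a local $k$-homomorphism with $\nu(\pi f)=(0,r)$, and $\nu(\pi g)=(1,0)$ for some $g\in\co_p$.
\item $\cf$ is a torsion free quasi-coherent sheaf, and $\phi:\cf_p\to\Lambda$ is an injective $\co_p$-linear map.
\item For all $n\ge0$, the map $w\mapsto\phi(f^{nd}w)$ induces a bijection $H^0(X,\cf(nC'))\to\Lambda/\mm^{ndr+1}$.
\item Let $A,W\subset V$ be the images of $H^0(X\setminus C,\co_X)$ and $H^0(X\setminus C,\cf)$ under $\pi$ and $\phi$, with $f$ inverted. Then $W$ is transversal.
\end{enumerate}
The datum is {\it regular} if $p$ is regular on $C$, and hence on $X$. An {\it isomorphism} of data is an isomorphism of the tuples $(X,C,p,\cf)$ under which $\pi'=h\circ\pi$ and $\phi'=\eps\cdot(h\circ\phi)$ for some $h\in H$, $\eps\in\Lambda^*$.
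\end{defin}

\begin{lemma}\label{val}
Conditions 1 and 3 imply that $\pi$ is injective on $\co_p$ and that $\deg\pi(a)=-r\nu_C(a)$.
\end{lemma}

\begin{proof}
The preimage of $t\Lambda$ in $\co_p$ is a prime ideal which contains $f$ but not the non-unit $g$. As $\co_p/(f)$ is a one-dimensional local domain, this ideal is $(f)$. It remains to write a non-zero $a\in\co_p$ as a power of $f$ times an element outside $(f)$.
\end{proof}

We use two standard facts, see \cite[Ch.~III, \S1.3]{Bou}, \cite[\S\S2.4, 4.5]{EGA}, \cite[Ch.~II, \S5]{Ha}.
\begin{enumerate}
\item[(F1)] A finitely generated non-negatively graded algebra $R$ with degree zero part $k$ has a Veronese subalgebra $R^{(d)}$ generated by its first component. Passing to a Veronese subalgebra changes neither $\Proj R$ nor the sheaves associated with graded modules.
\item[(F2)] If $\mathcal L$ is very ample on an integral projective scheme $X$, then $R=\bigoplus_{n\ge0}H^0(X,\mathcal L^n)$ is finitely generated and $X=\Proj R$. Every quasi-coherent sheaf $\cf$ is associated with $\bigoplus_{n\ge0}H^0(X,\cf\otimes\mathcal L^n)$.
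\end{enumerate}

\begin{theo}\label{geom}
Assigning to a datum its pair $(A,W)$ gives a bijection between isomorphism classes of geometric data of rank $r$ and equivalence classes of strongly admissible Schur pairs of rank $r$ with $\gr A$ finitely generated.
\end{theo}

\begin{proof}
{\it Step 1. The datum of a pair.} Given such a pair, put
$$
\tilde A=\bigoplus_{n\ge0}A_{nr}z^n,\qquad\tilde W=\bigoplus_{n\ge0}W_{nr}z^n,\qquad X=\Proj\tilde A,\qquad C=\{z=0\},
$$
and let $\cf$ be the torsion free sheaf associated with $\tilde W$. The ring $\tilde A/z\tilde A=\gr A$ is a finitely generated domain, so $\tilde A$ is finitely generated. Multiplication by a non-zero element of $W_0$ embeds $A_n$ in $W_n$. Hence $A_0=k$ and $\dim A_n\le\binom{n+2}2$. The monomials in the two elements of definition \ref{schur} have distinct values of $\nu$, so $\dim A_n$ grows quadratically. Thus $X$ is an integral projective surface and $C$ is an integral curve. We have $X\setminus C=\Spec A$ and $\cf(X\setminus C)=W$.

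For $b\in A$ of degree $nr>0$ let $X_b=D_+(bz^n)$. Then $X_b\setminus C=\Spec A[b^{-1}]$, and
\begin{equation}\label{chart}
\co(X_b)=A[b^{-1}]_0,\qquad\cf(X_b)=W[b^{-1}]_0 .
\end{equation}
The ideal of $C$ consists of the functions of negative degree. The sets $X_b$ form a basis of neighbourhoods of the points of $C$. So (\ref{chart}) gives:
\begin{itemize}
\item[$(*)$] if an open set $O$ meets $C$, then a section of $\cf$ over $O\setminus C$ extends to $O$ exactly when its degree is $\le0$.
\end{itemize}

Let $p\in C$ be the kernel of the graded homomorphism $\tilde A\to k[z]$, $az^n\mapsto(t^{nr}a\bmod\mm)z^n$. The homogeneous elements outside $p$ are the $bz^{\deg b/r}$ with $b\in T$. Hence
$$
\co_p=(T^{-1}A)_0\subset\Lambda,\qquad\cf_p=(T^{-1}W)_0\subset\Lambda .
$$
The first inclusion is local, so $p$ is a $k$-point. The two inclusions define $\pi$ and $\phi$. By strong admissibility, some quotient $f$ of two elements of $T$ has $\nu(f)=(0,r)$. It generates the ideal of $C$ in $\co_p$, because all degrees in $\co_p$ are multiples of $r$. Take $g=af^j$, where $a\in A$ and $\nu(a)=(1,-jr)$. This proves conditions 1, 3, 4 and 6.

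Choose $d$ for $\tilde A$ by (F1). The sets $X_b$ with $\deg b=dr$ then cover $C$, and on them the hyperplane section $z^d=0$ has the equation $b^{-1}$. By (\ref{chart}), $b^{-1}$ generates the ideal of functions of degree $\le-dr$. With lemma \ref{val} this gives condition 2. For any $d$ as in condition 2, $(*)$ gives $H^0(X,\cf(nC'))=W_{ndr}$. So condition 5 follows from transversality and $f\in t^r\Lambda^*$.

{\it Step 2. Every datum arises in this way.} Take a datum. By lemma \ref{val} and condition 4 we may identify functions and sections with their images in $V$. All degrees in $A$ are multiples of $r$. We claim that
\begin{equation}\label{sections}
H^0(X,\co(nC'))=A_{ndr},\qquad H^0(X,\cf(nC'))=W_{ndr}.
\end{equation}
The inclusions from left to right are clear. For $\cf$ the two sides have the same dimension by conditions 5 and 6. Let $a\in A_{ndr}$, and let $y$ be an equation of $C'$ on an affine open set meeting $C$. Write $y^na=c/y^j$ with $c$ regular and $j\ge0$ minimal. If $j>0$, then $\nu_C(c)\ge d$, so $y$ divides $c$ by condition 2. Hence $j=0$, which proves (\ref{sections}).

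Define $\tilde A$ and $\tilde W$ as in step 1. By (\ref{sections}) and (F2), $\tilde A^{(d)}$ is finitely generated, $X=\Proj\tilde A$, and $\cf$ is associated with $\tilde W$. For $0\le j<d$, multiplication by $z^{d-j}$ embeds the part of $\tilde A$ with exponents $\equiv j\pmod d$ as an ideal in $\tilde A^{(d)}$. So $\tilde A$ is finite over $\tilde A^{(d)}$, and $\gr A$ is finitely generated. (This last argument is from \cite{Z}.)

Choose a section $b\in A_{dr}$ of $\co(C')$ not vanishing at $p$. Then $f^db\in\co_p^*$, so $\nu(b)=(0,-dr)$. The ring $\co_p$ is obtained from $A[b^{-1}]_0$ by inverting elements which are units in $\Lambda$. Therefore $\co_p\subset T^{-1}A$. Writing $f$ as such a fraction, we find two elements of $T$ whose degrees differ by $r$. Writing $g$ as such a fraction, we find $a\in A$ with $\nu(a)=(1,*)$. Its degree is positive, since $AW\subset W$ forces $A_0=k$. So $(A,W)$ is a strongly admissible Schur pair of rank $r$. On $X_b$ the maps $\pi$, $\phi$ are the inclusions of the spaces (\ref{chart}) in $\Lambda$, and $p$ is the preimage of $\mm$. Thus the datum is isomorphic to the one built from $(A,W)$ in step 1.

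{\it Step 3. Isomorphisms.} Isomorphic data have equivalent pairs by definition. Conversely, the maps $a\mapsto h(a)$ and $w\mapsto\eps h(w)$ preserve $\nu$. So they induce isomorphisms of the graded rings and modules of step 1 which respect $C$ and $p$. These form an isomorphism of data.
\end{proof}

Theorems \ref{pairs} and \ref{geom} together give the main result.

\begin{theo}\label{main}
For every $r\ge1$, the map $(X,C,p,\cf,\pi,\phi)\mapsto B(A,W)$ is a bijection from the isomorphism classes of geometric data of rank $r$ to the equivalence classes of $1$-quasi elliptic strongly admissible rings $B\subset\hat D$ of rank $r$ with $\gr B$ finitely generated.

Under it $X\setminus C\simeq\Spec B$ and $C\simeq\Proj\gr B$, and $p$ is the ideal spanned by the classes of the operators $L\in B$ with $\ord_2L<\Ord L$. The regular data correspond exactly to the rings for which $\Proj\gr B$ is regular at this point. \qed
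\end{theo}

\begin{nt}\label{compare}
The data of \cite[Def.~3.10]{Z} are the tuples satisfying conditions 1--5 with $p$ regular, and our isomorphisms are those of \cite[Def.~3.11]{Z}. In condition 2 we treat $dC$ as a subscheme, as the proof of \cite[Lemma 3.6]{Z} requires. An equality of cycles would not suffice: gluing two points of $C\setminus\{p\}$ does not change $(A,W)$.

The correspondence itself is that of \cite{Z}. The pair of a datum is defined in the same way. If $\psi_W=s(x,\xi)e$, then $S=s(x,\partial)$ is the Sato operator of $W$, and $L_a=Sa(\partial)S^{-1}$. If assertions (a), (b), (c) of the introduction held, theorem \ref{main} would therefore be exactly \cite[Th.~3.4]{Z}.
\end{nt}

\section{Examples}

The following examples show that the departures from the original wording are necessary. We start in each case from a Schur pair with $W=k[\xi]$. Then $\psi_W=e$, and $B$ is obtained from $A$ by replacing $\xi_i$ with $\partial_i$.

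\begin{ex}\label{exa}
Let $A=k[\xi_2,\ \xi_1(\xi_2-\xi_1),\ \xi_1^2(\xi_2-\xi_1)]$. The ring $B$ contains $P=\partial_2$ and $Q=\partial_1\partial_2-\partial_1^2$. It is strongly admissible of rank $1$, and $\gr B\simeq B$ is finitely generated. By (\ref{chart}),
$$
\co(X_{\xi_2})=k[t,\ u(1-u),\ u^2(1-u)] .
$$
In this chart $C$ is a nodal cubic, and $p$, the image of $u=0$, is its node. So $B$ corresponds to no regular datum.
\end{ex}

\begin{ex}\label{exb}
Put $y=\xi_1+\xi_2-\xi_2^2$, $c=\xi_2(\xi_2-y)=\xi_2^3-\xi_1\xi_2$, and $A=k[y,c,\xi_2c]$. The ring $k[\xi]=k[y,\xi_2]$ is generated by $1$ and $\xi_2$ as a $k[y,c]$-module, so $A\supset c\,k[\xi]$. The elements $c$, $\xi_2c$, $\xi_1c$ have $\nu=(0,-3)$, $(0,-4)$, $(1,-4)$. Thus $B$ is finitely generated, $1$-quasi elliptic and strongly admissible of rank $1$.

The identity $a(\lambda,0)=a(\lambda^2,\lambda)$ holds for the three generators, hence for all $a\in A$. If $\deg a=n>0$, comparing coefficients of $\lambda^{2n}$ shows that $\xi_1^n$ does not occur in $a$. So every form of positive degree in $\gr A\subset k[\xi]$ is divisible by $\xi_2$. If $\gr A$ were generated in degrees $\le N$, its forms of degree $>3N$ would be divisible by $\xi_2^4$. But $\gr A$ contains $\xi_1^j\xi_2^3$ for all $j$. Hence $\gr B$ is not finitely generated, and $B$ corresponds to no geometric datum. Such rings are still classified by theorem \ref{pairs}. For other degree functions whose graded ring is not finitely generated, see \cite{Da}.
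\end{ex}

\begin{ex}\label{exc}
The algebra $A=k[\xi_2^2,\xi_1\xi_2]$ gives a regular datum of rank $2$ in which $X=\mathbb P^2$, $C$ is a line and $\pi(\widehat\co_p)=k[[u,t^2]]$. Let $\rho$ be the $k[[u,t^2]]$-linear automorphism of $\Lambda$ with $\rho(1)=1$ and $\rho(t)=t+u^2$. It maps each $\mm^j$ onto itself. So conditions 1--5 still hold when $\phi$ is replaced by $\rho\circ\phi$. The new space $W$ contains
$$
ut^{-2}\rho(t)=\xi_1+\xi_1^3t .
$$
This element has degree $2$, while its polynomial part has degree $1$. Hence $W$ is not transversal. Transversality is preserved by isomorphisms, so we have a datum in the sense of \cite{Z} which comes from no $1$-quasi elliptic ring.
\end{ex}

\begin{ex}\label{exd}
For $j=1,2$ let $A^{j}=\{a\in k[\xi]\mid a(0,0)=a(j,0)\}$. The corresponding rings are conjugate under the dilation $x_1\mapsto2x_1$, which is the invertible operator $\sum_nx_1^n\partial_1^n/n!\in1+\hat D_1\partial_1$. But the pairs are not equivalent. Indeed, $\eps h(k[\xi])=k[\xi]$ forces $\eps\in k^*$ and makes $h$ an affine substitution with $h(\xi_1)\in\xi_1+k$. Such a substitution cannot carry one pair of glued points to the other. So dilations must be excluded from the equivalence of rings, as they are in definition \ref{qe}.
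\end{ex}

\end{document}
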